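\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,tikz-cd}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\A}{\mathbf A}
\newcommand{\bP}{\mathbf P}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\sO}{\mathcal O}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Spec}{Spec}

\title{The Henselian invariance problem for $R$-equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer in the negative the question of Gille and Stavrova whether $R$-equivalence on reductive group schemes is invariant along Henselian pairs. For a split reductive group over a field, invariance holds if and only if the group is special. Over Henselian local rings, it holds for every reductive group scheme.
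\end{abstract}

\maketitle
\tableofcontents

This article settles a question of Gille and Stavrova \cite{GS}: if $(B,I)$ is a Henselian pair and $G$ is a reductive group scheme over $B$, is the map
\begin{equation}\label{eq:map}
G(B)/R\to G(B/I)/R \tag{$*$}
\end{equation}
between groups of $R$-equivalence classes bijective? The answer is no, in every characteristic. In fact, a split reductive group $G$ over a field $k$ has this property for all Henselian pairs of $k$-algebras if and only if its derived group is a product of groups $\SL_n$ and $\Sp_{2n}$ (see Theorem~\ref{thm:split}). Thus invariance fails for $\PGL_2$, and also for simply connected groups such as $G_2$, $\mathrm{Spin}_7$, and $E_8$. It fails even when $B$ is regular and $I$-adically complete. On the other hand, \eqref{eq:map} is bijective for all reductive group schemes when $B$ is a Henselian \emph{local} ring (see Theorem~\ref{thm:local}).

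The study of $R$-equivalence on algebraic groups over fields goes back to Colliot-Th\'el\`ene and Sansuc \cite{CTS}. It was extended to rings in \cite{GS}, where the question is answered positively, under additional hypotheses, for tori and for isotropic simply connected groups. More recently, \v{C}esnavi\v{c}ius proved a specialization isomorphism for all reductive group schemes over Henselian discrete valuation rings \cite[Theorem 2.4]{Ces}, and Sawant showed that $R$-trivial elements of a simply connected absolutely almost simple group over an infinite field lift from residue fields to local algebras \cite[Theorem 2]{Sawant}.

Our counterexamples come from a difference between open and closed coverings. On a rational group, $R$-triviality can be checked on a finite \emph{closed} covering. It cannot be checked on an open covering, because on smooth schemes it is obstructed by the Chow groups of $G$. By the Morel--Voevodsky localization theorem, motivic cohomology does not see this difference. We can therefore trade an open covering of $G$ for a closed covering of a singular scheme, which destroys the $R$-equivalence class of the identity map of $G$ but preserves the obstruction on every smooth neighborhood.

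\section{Review of $R$-equivalence over a ring}

All rings are commutative. For a ring $A$, let $\Sigma\subset A[t]$ be the set of polynomials $f$ such that $f(0)$ and $f(1)$ are units, and let $A[t]_\Sigma$ be the corresponding localization. It is a flat $A$-algebra, and its formation commutes with filtered colimits. A \emph{path} in an $A$-scheme $X$ is an element $\gamma\in X(A[t]_\Sigma)$. Its \emph{endpoints} are $\gamma(0),\gamma(1)\in X(A)$. Following \cite{GS}, $R$-equivalence on $X(A)$ is the equivalence relation generated by $\gamma(0)\sim\gamma(1)$.

If $G$ is a group scheme over $A$, then
\[
RG(A)=\{\gamma(1)\mid \gamma\in G(A[t]_\Sigma),\ \gamma(0)=1\}
\]
is a normal subgroup of $G(A)$, and $G(A)/R=G(A)/RG(A)$. Its elements are called \emph{$R$-trivial}. A \emph{loop} is a path in $G$ whose endpoints both equal $1$.

\begin{lem}\label{lem:sigma}
Let $A$ be a ring.
\begin{enumerate}
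\item $A[t]_\Sigma$ is the localization of $A[t]$ at $1+t(t-1)A[t]$, and $t(t-1)$ lies in its Jacobson radical.
\item A path in $X$ whose endpoints lie in an open subscheme $O\subset X$ is a path in $O$.
\item If $A\to A'$ is integral, for example surjective, then $A'\otimes_AA[t]_\Sigma\simeq A'[t]_\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $f\in\Sigma$, its product with $(1-t)f(0)^{-1}+tf(1)^{-1}$ belongs to $1+t(t-1)A[t]$. For $a\in A[t]$, the element $1+t(t-1)a/f$ is a quotient of two elements of $\Sigma$, hence a unit.

(2) By (1), every closed point of $\Spec A[t]_\Sigma$ lies on one of the sections $t=0$ and $t=1$.

(3) The left-hand side is a localization of $A'[t]$ at some elements of $\Sigma$. It is integral over $A[t]_\Sigma$, so $t(t-1)$ lies in its Jacobson radical. We conclude by (1).
\end{proof}

\begin{lem}\label{lem:line}
Let $O\subset\A^d_A$ be an open subscheme and $\phi\colon O\to G$ an $A$-morphism. For all $x,y\in O(A)$, the points $\phi(x)$ and $\phi(y)$ are $R$-equivalent.
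\end{lem}

\begin{proof}
The path $(1-t)x+ty$ lies in $O$ by Lemma~\ref{lem:sigma}(2).
\end{proof}

We use Hensel's lemma in the following form: if $(B,I)$ is a Henselian pair and $X$ is a smooth affine $B$-scheme, then $X(B)\to X(B/I)$ is surjective \cite[Th\'eor\`eme I.8]{Gruson}. If $B$ is local, the affineness assumption can be dropped, since a $B/I$-point factors through an affine open subscheme. In particular, \eqref{eq:map} is always surjective, and only its injectivity is at issue.

\section{The gluing theorem for $R$-trivial points}

In this section, $k$ is an infinite field and $G$ is a smooth connected affine $k$-group that is \emph{rational} as a $k$-variety. Split reductive groups are examples, by the Bruhat decomposition. After translating a rational chart by a $k$-point and shrinking it, we obtain a principal open neighborhood $V\subset G$ of $1$ and an open immersion $V\hookrightarrow\A^d_k$ sending $1$ to the origin. By Lemma~\ref{lem:line}, we have $V(A)\subset RG(A)$ for every $k$-algebra $A$.

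\begin{lem}\label{lem:cover}
There is a finite covering of $G$ by principal open subschemes $U_1,\dotsc,U_n$ such that each inclusion $U_m\hookrightarrow G$ is an $R$-trivial element of $G(\sO(U_m))$.
\end{lem}

\begin{proof}
For any field extension $K/k$, the set $V(k)$ is Zariski dense in $G_K$. Given $x\in G(K)$, the open subset $xV_K^{-1}$ therefore contains some $h\in V(k)$, so that $x\in hV$. Hence finitely many translates $hV$ with $h\in V(k)$ cover $G$. The inclusion of $hV$ is a product of two points of $V$.
\end{proof}

\begin{lem}\label{lem:loops}
Let $A\to A'$ be a surjection of $k$-algebras. Every loop in $G$ over $A'$ lifts to a loop over $A$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:sigma}(2), applied to $V\subset G$ and to $V\subset\A^d$, loops in $G$ over $A$ are the same as paths in $\A^d$ with both endpoints at the origin. These form the module $t(t-1)(A[t]_\Sigma)^d$. The map $A[t]_\Sigma\to A'[t]_\Sigma$ is surjective by Lemma~\ref{lem:sigma}(3), whence the claim.
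\end{proof}

\begin{thm}[Closed gluing]\label{thm:gluing}
Let $A_1\to A_0\leftarrow A_2$ be surjections of $k$-algebras and let $A=A_1\times_{A_0}A_2$. An element $g\in G(A)$ is $R$-trivial if and only if its images in $G(A_1)$ and $G(A_2)$ are $R$-trivial.
\end{thm}

\begin{proof}
Only sufficiency requires proof. The maps $A\to A_i$ are surjective and $A[t]_\Sigma$ is flat over $A$. Since $G$ is affine, Lemma~\ref{lem:sigma}(3) gives
\[
G(A[t]_\Sigma)=G(A_1[t]_\Sigma)\times_{G(A_0[t]_\Sigma)}G(A_2[t]_\Sigma).
\]
For $i=1,2$, let $\gamma_i$ be a path over $A_i$ from $1$ to the image of $g$. Over $A_0$, the product $\gamma_2^{-1}\gamma_1$ is a loop. By Lemma~\ref{lem:loops}, it lifts to a loop $\delta$ over $A_2$. The pair $(\gamma_1,\gamma_2\delta)$ is then a path over $A$ from $1$ to $g$.
\end{proof}

\section{The failure of Henselian invariance}

We begin with an obstruction to $R$-triviality over smooth algebras.

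\begin{lem}\label{lem:chow}
Let $G$ be a smooth affine group over a field $k$, let $A$ be a smooth $k$-algebra, and let $g\in RG(A)$. Then $g^*\colon\CH^i(G)\to\CH^i(\Spec A)$ is zero for all $i>0$.
\end{lem}

\begin{proof}
A path from $1$ to $g$ extends to a morphism $\gamma\colon O\to G$, where $O\subset\A^1_A$ is an open subscheme containing the sections $s_0$ and $s_1$ at $0$ and $1$. By homotopy invariance and the localization sequence for Chow groups, the pullback $\CH^i(\Spec A)\to\CH^i(O)$ is surjective. Both $s_0^*$ and $s_1^*$ are retractions of it, so they are equal. Thus $g^*=s_1^*\gamma^*=s_0^*\gamma^*$, and the last map factors through $\CH^i(\Spec k)=0$.
\end{proof}

To follow this obstruction onto singular schemes, we use motivic cohomology. Let $k$ be a perfect field and fix an integer $i$. For $f\colon Y\to\Spec k$ separated of finite type, let
\[
\mathcal H(Y)=\operatorname{Map}_{\SH(Y)}(\mathbf 1_Y,\,f^*\Sigma^{2i,i}H\mathbf Z)
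\]
be the mapping spectrum in the stable motivic homotopy category, where $H\mathbf Z\in\SH(k)$ is the motivic Eilenberg--Mac Lane spectrum. The presheaf of spectra $\mathcal H$ has the following standard properties:
\begin{itemize}
\item[(a)] On smooth $k$-schemes, there is a natural isomorphism $\pi_0\mathcal H\simeq\CH^i$ \cite{Voev}.
\item[(b)] The map $\mathcal H(Y)\to\mathcal H(Y\times\A^1)$ is an equivalence.
\item[(c)] If $Y=Y_1\cup Y_2$, where $Y_1$ and $Y_2$ are both open or both closed subschemes, then
\[
\mathcal H(Y)\simeq\mathcal H(Y_1)\times_{\mathcal H(Y_1\cap Y_2)}\mathcal H(Y_2).
\]
\end{itemize}
Property (b) and the open case of (c) hold by construction of $\SH$. The closed case of (c) is a consequence of the localization theorem \cite[\S3, Theorem 2.21]{MV}; it is a special case of cdh descent \cite[Proposition 3.3.10]{CD}. It requires no resolution of singularities and no inversion of the characteristic.

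\begin{prop}\label{prop:model}
Let $G$ be a rational smooth connected affine group over an infinite perfect field $k$. There exist a reduced affine $k$-scheme $Z$ of finite type and an $R$-trivial morphism $p\colon Z\to G$ such that $p^*\colon\mathcal H(G)\to\mathcal H(Z)$ is an equivalence.
\end{prop}

\begin{proof}
We construct an algebraic version of the iterated double mapping cylinder of a covering. Let $U_1,\dotsc,U_n$ be as in Lemma~\ref{lem:cover} and put $X_m=U_1\cup\dotsb\cup U_m$. By induction on $m$, we define a reduced affine scheme $Z_m$ of finite type and a morphism $p_m\colon Z_m\to X_m$ such that:
\begin{enumerate}
\item the composite $Z_m\to X_m\subset G$ is $R$-trivial;
\item for every open $O\subset X_m$, the map $\mathcal H(O)\to\mathcal H(p_m^{-1}(O))$ is an equivalence.
\end{enumerate}
The case $m=n$ is the proposition. We start with $Z_1=U_1$.

For $m\geq 2$, let $W=p_{m-1}^{-1}(X_{m-1}\cap U_m)$. Since $U_m$ is a principal open subscheme of $G$, the scheme $W$ is the nonvanishing locus of a function $f$ on $Z_{m-1}$. The graph of $1/f$ is a closed immersion $W\hookrightarrow Z_{m-1}\times\A^1$. As $W$ is affine of finite type, there is also a closed immersion $W\hookrightarrow U_m\times\A^N$ over $U_m$. Set
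\[
Z_m=\Spec\left(\sO(Z_{m-1}\times\A^1)\times_{\sO(W)}\sO(U_m\times\A^N)\right).
\]
This scheme is the union of its closed subschemes $Z_{m-1}\times\A^1$ and $U_m\times\A^N$, whose intersection is $W$. The product of their coordinate rings is a finite extension of $\sO(Z_m)$. Hence $Z_m$ is reduced, and it is of finite type by the Artin--Tate lemma.

The morphisms from the two pieces to $G$ agree on $W$ and land in $X_m$, so they define $p_m$. They are $R$-trivial, by induction and by Lemma~\ref{lem:cover} respectively. Theorem~\ref{thm:gluing} now gives (1).

For (2), consider the morphism from the left square to the right square below:
\[
\begin{tikzcd}
W\ar{r}\ar{d} & U_m\times\A^N\ar{d} & & X_{m-1}\cap U_m\ar{r}\ar{d} & U_m\ar{d}\\
Z_{m-1}\times\A^1\ar{r} & Z_m & & X_{m-1}\ar{r} & X_m.
\end{tikzcd}
\]
After restriction over $O$, the functor $\mathcal H$ sends both squares to Cartesian squares, by (c). It inverts the comparison maps at the three corners other than the bottom right one, by (b) and the induction hypothesis. Hence it inverts the fourth as well.
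\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a rational smooth connected affine group over an infinite perfect field $k$, and suppose that $\CH^i(G)\neq0$ for some $i>0$. Then there is a Henselian pair $(B,I)$ of $k$-algebras for which \eqref{eq:map} is not injective. One can choose $B$ regular Noetherian and $I$-adically complete, with $B/I$ reduced and of finite type over $k$.
\end{thm}

\begin{proof}
Let $p\colon Z\to G$ be as in Proposition~\ref{prop:model}. Write $\sO(Z)=k[x_1,\dotsc,x_r]/J$, let $B$ be the $J$-adic completion of the polynomial ring, and let $I=JB$. The ring $B$ is regular, so by Popescu's theorem \cite[Tag 07GC]{Stacks} it is a filtered colimit of smooth $k$-algebras. (The argument applies equally to the Henselization along $J$, which is such a colimit by construction.)

By Hensel's lemma, $p\in RG(B/I)$ lifts to some $g\in G(B)$. We claim that $g$ is not $R$-trivial. Otherwise, a path from $1$ to $g$ descends to a smooth $k$-algebra $A$ mapping to $B$, and $p$ factors as
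\[
Z\to\Spec A\xrightarrow{\,g'\,}G\qquad\text{with }g'\in RG(A).
\]
By (a) and Lemma~\ref{lem:chow}, the composite
\[
\CH^i(G)\to\CH^i(\Spec A)\to\pi_0\mathcal H(Z)
\]
is zero. By Proposition~\ref{prop:model}, it is an isomorphism. This contradicts the hypothesis.
\end{proof}

Recall that an algebraic group is \emph{special} if all its torsors are Zariski-locally trivial. The split special reductive groups are those described in (3) below \cite{Gro}.

\begin{thm}[Classification]\label{thm:split}
Let $G$ be a split reductive group over a field $k$. The following conditions are equivalent:
\begin{enumerate}
\item The map \eqref{eq:map} is bijective for every Henselian pair $(B,I)$ of $k$-algebras.
\item The map \eqref{eq:map} is bijective whenever $B$ is a regular Noetherian $I$-adically complete $k$-algebra.
\item The derived group $G'$ of $G$ is a product of groups $\SL_n$ and $\Sp_{2n}$.
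\item $G(A)/R=1$ for every $k$-algebra $A$.
\end{enumerate}
\end{thm}

\begin{proof}
The implications (4) $\Rightarrow$ (1) $\Rightarrow$ (2) are clear.

(2) $\Rightarrow$ (3). Condition (2) passes from $k$ to its algebraic closure, and (3) depends only on the root datum. We may thus assume $k$ algebraically closed. By Theorem~\ref{thm:main}, we have $\CH^i(G)=0$ for all $i>0$. If $T\subset G$ is a maximal torus, then $T\cap G'$ is a torus, so the surjection $T\to G/G'$ splits. Hence $G\simeq G'\times\Gm^r$ as a variety, and $\CH^i(G')=0$ for all $i>0$.

We now use two results of Grothendieck \cite{Gro}. First, $\CH^*(G')$ is the quotient of the Chow ring of the variety of Borel subgroups by the ideal generated by the first Chern classes of the characters of $T\cap G'$. By induction on the degree, these classes therefore generate that Chow ring, i.e., $G'$ has torsion index $1$. Second, the semisimple groups of torsion index $1$ are exactly the products of groups $\SL_n$ and $\Sp_{2n}$.

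(3) $\Rightarrow$ (4). Torsors under $G'$ and under the split torus $G/G'$ are trivial over local rings, hence so are $G$-torsors. Choose an embedding $G\subset\GL_n$. The quotient map $q\colon\GL_n\to\GL_n/G$ then has a section $s$ over an open neighborhood $O$ of $q(1)$, which we can normalize so that $s(q(1))=1$. The formula $x\mapsto s(q(x))^{-1}x$ defines a retraction of $q^{-1}(O)$ onto $G$. Since $q^{-1}(O)$ is open in $\A^{n^2}$, Lemma~\ref{lem:line} shows that every point of $G(A)$ is $R$-equivalent to $1$.
\end{proof}

\begin{cor}\label{cor:nonsplit}
Let $G$ be a reductive group over a field $k$. If $G_{\bar k}$ is not special, then \eqref{eq:map} fails to be injective for some Henselian pair of $k$-algebras. It also fails for the real torus $x^2+y^2=1$.
\end{cor}

\begin{proof}
For the first assertion, apply Theorem~\ref{thm:split} over $\bar k$. The real torus is the complement of a point of degree $2$ in $\bP^1$. It is therefore rational with $\CH^1=\mathbf Z/2$, and Theorem~\ref{thm:main} applies.
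\end{proof}

\begin{ex}
For $\PGL_2$ over a field $k$ of characteristic not $2$, one can take $B/I$ to be the coordinate ring of a nodal cubic,
\[
C=\{f\in k[x]\mid f(1)=f(-1)\}\simeq k[u,v]/(v^2-u^3-u^2).
\]
Write $-1\in\SL_2(k)$ as a product of elementary matrices and multiply their off-diagonal entries by $(1-x)/2$. This gives $a\in\SL_2(k[x])$ with $a(1)=1$ and $a(-1)=-1$, whose class is an element $g\in\PGL_2(C)$. The matrix $(1-t)+ta$ is invertible over $k[x][t]_\Sigma$ and is scalar at $x=\pm1$. By flatness and Lemma~\ref{lem:sigma}(3), its class is a path in $\PGL_2$ over $C$. Thus $g$ is $R$-trivial.

On the other hand, the pullback along $g$ of the $\Gm$-torsor $\GL_2\to\PGL_2$ is obtained from the trivial torsor over $k[x]$ by identifying the fibers at $\pm1$ via $-1$. It is nontrivial because $k[x]^\times=k^\times$. By Lemma~\ref{lem:chow} with $i=1$, no lift of $g$ to the Henselization of $k[u,v]$ along the cubic is $R$-trivial.
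\end{ex}

\begin{rem}\label{rem:sharp}
In Theorem~\ref{thm:main}, the $k$-algebra $B/I$ cannot be chosen smooth. If it is smooth, then $B\to B/I$ has a section by Hensel's lemma, so that paths lift. Moreover, the kernel of $G(B)\to G(B/I)$ is contained in $V(B)\subset RG(B)$, so \eqref{eq:map} is injective. Nor can $B$ be chosen semilocal, for then $G(B)=V(k)\cdot V(B)=RG(B)$ by the density of $V(k)$.
\end{rem}

\section{The invariance theorem over a Henselian local ring}

Finally, we consider arbitrary reductive group schemes, with no rationality assumption and no base field. Throughout this section, $B$ is a Henselian local ring with residue field $\kappa$, and $G$ is a reductive group scheme over $B$.

\begin{lem}\label{lem:congruence}
The kernel of $G(B)\to G(\kappa)$ is contained in $RG(B)$.
\end{lem}

\begin{proof}
Let first $T$ be a $B$-torus. It is split by a finite \'etale cover $B\to B'$, and the norm map $E\to T$ from the Weil restriction $E$ of $T_{B'}$ is smooth and surjective. Since $E$ is open in an affine space, the image of $E(B)$ lies in $RT(B)$ by Lemma~\ref{lem:line}. By Hensel's lemma, this image contains the kernel of $T(B)\to T(\kappa)$. This proves the lemma for tori.

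Now let $g\in G(B)$ reduce to $1$. Suppose that $\kappa$ is finite. Then $G_\kappa$ is quasi-split by Lang's theorem, and a Borel pair lifts to $B$. The element $g$ lies in the corresponding big cell $U^-\times T\times U$, and its three components reduce to $1$. The schemes $U$ and $U^-$ are affine spaces \cite[XXVI, Corollaire 2.5]{SGA3}, so all three components are $R$-trivial.

Suppose that $\kappa$ is infinite. Lift a maximal torus of $G_\kappa$ to a maximal torus $T\subset G$. As $E(\kappa)$ is dense in $E_\kappa$, there exists $r\in RT(B)$ whose reduction $\bar r$ satisfies $\alpha(\bar r)\neq1$ for every geometric root $\alpha$. The morphism
\[
G\times T\to G,\qquad (h,s)\mapsto hsh^{-1},
\]
is smooth at $(1,\bar r)$, since its differential $(X,Y)\mapsto(\operatorname{Ad}(\bar r^{-1})-1)X+Y$ is surjective. Hensel's lemma gives $gr=hsh^{-1}$ with $h\in G(B)$ and with $s\in T(B)$ reducing to $\bar r$. By the case of tori, $sr^{-1}$ is $R$-trivial, hence so is $s$. Since $RG(B)$ is normal, it contains $g=hsh^{-1}r^{-1}$.
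\end{proof}

We lift a path by lifting its poles, which we record in a torsor on $\bP^1$. This technique comes from work on the Grothendieck--Serre conjecture \cite{FP}, and it is applied to $R$-equivalence on simply connected groups in \cite{Sawant}. To treat all reductive groups, we combine it with the Cartan decomposition \cite{AHH}: if $H$ is a reductive group scheme over a complete discrete valuation ring $\Lambda$ with uniformizer $\pi$, then every element of $H(\Lambda[1/\pi])$ has the form $a\lambda(\pi)b$, where $a,b\in H(\Lambda)$ and $\lambda\colon\Gm\to H$ is a homomorphism over $\Lambda$.

\begin{prop}\label{prop:paths}
Every path in $G$ over $\kappa$ lifts to a path over $B$.
\end{prop}

\begin{proof}
A path over $\kappa$ extends to a morphism $\bar\gamma\colon\bP^1_\kappa-S\to G$, where $S$ is a finite set of closed points containing $\infty$ but neither $0$ nor $1$. For $x\in S$, let $\pi_x\in B[t]$ be a monic lift of the minimal polynomial of $x$ if $x\neq\infty$, and let $\pi_\infty=t^{-1}\in B[t^{-1}]$. The divisors $D_x\subset\bP^1_B$ defined by the $\pi_x$ are finite over $B$. They are disjoint from one another and from the sections $0$ and $1$, because this holds on the closed fiber. Let $D$ be their union.

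Let $\sO_x$ be the $\pi_x$-adic completion of $B[t]$, or of $B[t^{-1}]$ if $x=\infty$. Since $\sO_x/\pi_x$ is a finite local $B$-algebra, $\sO_x$ is a Henselian local ring. It surjects onto the completed local ring $\Lambda_x$ of $\bP^1_\kappa$ at $x$, and $\pi_x$ maps to a uniformizer. Choose a Cartan decomposition
\[
\bar\gamma=\bar a_x\bar\lambda_x(\pi_x)\bar b_x\quad\text{in }G(\Lambda_x[1/\pi_x]).
\]
Both $G$ and its scheme of cocharacters are smooth \cite[XI, Corollaire 4.2]{SGA3}, so $\bar a_x$ and $\bar\lambda_x$ have lifts $a_x$ and $\lambda_x$ over $\sO_x$. Put $c_x=a_x\lambda_x(\pi_x)\in G(\sO_x[1/\pi_x])$.

By Beauville--Laszlo gluing \cite[Lemma 2.2.11]{BC}, the elements $c_x$ glue the trivial torsors over $\bP^1_B-D$ and over the rings $\sO_x$ to a $G$-torsor $P$ over $\bP^1_B$. Its sections are the morphisms $\gamma\colon\bP^1_B-D\to G$ such that $c_x^{-1}\gamma\in G(\sO_x)$ for all $x$. By construction, $\bar\gamma$ defines a section $\bar s$ of $P_\kappa$.

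Since $P\to\bP^1_B$ is smooth and affine, its functor of sections is represented by a $B$-scheme of finite presentation. This scheme is smooth at $\bar s$, because the obstructions to deforming $\bar s$ lie in
\[
H^1(\bP^1_\kappa,\bar s^*T_{P/\bP^1})\simeq H^1(\bP^1_\kappa,\sO)\otimes_\kappa\operatorname{Lie}(G_\kappa)=0.
\]
By Hensel's lemma, $\bar s$ lifts to a section of $P$. We obtain a morphism $\gamma\colon\bP^1_B-D\to G$ lifting $\bar\gamma$, and its restriction to $\Spec B[t]_\Sigma$ is the desired path.
\end{proof}

\begin{thm}[Local invariance]\label{thm:local}
Let $B$ be a Henselian local ring, $I\subset B$ a proper ideal, and $G$ a reductive group scheme over $B$. Then the map $G(B)/R\to G(B/I)/R$ is an isomorphism.
\end{thm}

\begin{proof}
The ring $B/I$ is Henselian local with the same residue field as $B$, so it suffices to treat the case $B/I=\kappa$. We know that the map is surjective. If $g\in G(B)$ has $R$-trivial reduction, Proposition~\ref{prop:paths} provides a path $\gamma$ over $B$ whose endpoints have the same reductions as $1$ and $g$. By Lemma~\ref{lem:congruence}, we then have $1\sim\gamma(0)\sim\gamma(1)\sim g$.
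\end{proof}

\begin{rem}
Two refinements of the question are not decided here. We do not classify the nonsplit groups for which \eqref{eq:map} is always bijective, beyond Corollary~\ref{cor:nonsplit}. We also do not know whether \eqref{eq:map} can fail when $B$ is semilocal and Henselian only along $I$. By Remark~\ref{rem:sharp}, the groups of Theorem~\ref{thm:main} cannot provide such an example.
\end{rem}

\end{document}
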